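\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\def\PP{\mathbb P}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\FF{\mathbb F}
\def\Ksep{K^{\mathrm{sep}}}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cN{\mathcal N}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\def\mm{\mathfrak m}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ext}{Ext}
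\DeclareMathOperator{\Hom}{Hom}

\title[Virtually mixing with no delay]{Every geometric iterated Galois group is virtually mixing with no delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radi proved that the geometric iterated Galois group of a tamely ramified rational function is virtually mixing, provided that it is a martingale group and, for exceptional maps, that the base field embeds in $\CC$. His delay constant depends on the ramification portrait.

We remove all of these hypotheses and lower the delay constant to zero. For every separable rational function over every field, wild ramification included, the sections of the $n$th level stabilizer at a vertex of level $n$ form a subgroup whose index is bounded independently of $n$. For tamely ramified maps the bound depends only on the degree. It follows that an arithmetic iterated Galois group is virtually mixing exactly when its field of constants is a finite extension of the base field.
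\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, $t$ a transcendental element over $K$, and $f\in K(x)$ a rational function of degree $d\geq 2$. Assume that $f$ is \textit{separable}, that is, $f'\neq0$. This is exactly the condition for the iterated preimages of $t$ to form a $d$-regular rooted tree
$$T=\bigsqcup_{n\geq0}\cL_n,\qquad \cL_n=f^{-n}(t).$$
Let $K_\infty(f,t)$ be the field generated over $K$ by the vertices of $T$. Its Galois group over $K(t)$ is the \textit{arithmetic iterated Galois group} $G_\infty(K,f,t)\leq\Aut(T)$. The group $G_\infty(\Ksep,f,t)$ is the \textit{geometric iterated Galois group}.

The inverse Galois problem for this family asks which subgroups of $\Aut(T)$ occur. Given $H\leq\Aut(T)$ and a vertex $v$, write $H_v$ for the group of sections at $v$ of the elements of $H$ that fix $v$. An iterated Galois group $G$ is closed and fractal, so $G_v=G$ for all $v$ \cite{Adams,AH}. It is much harder to say what remains of this equality when $G$ is replaced by the stabilizer $\St_G(n)$ of a whole level.

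\begin{Definition}[\cite{Radi}]
A fractal group $G$ is \emph{virtually mixing} with \emph{delay constant} $N\geq0$ if it has a subgroup $H$ of finite index such that $H\leq\St_G(n)_v$ whenever $n\geq1$ and $|v|\geq n+N$. Such an $H$ is a \emph{mixing subgroup}. The group $G$ is \emph{mixing} if one can take $H=G$ for some $N$.
\end{Definition}

The case $H=G$, $N=0$ is that of super strongly fractal groups \cite{Uria}. Fari\~na-Asategui and Radi introduced mixing groups to compute the fixed-point proportion for polynomials \cite{FR}. Radi then proved in \cite[Theorem 2]{Radi} that $G=G_\infty(\Ksep,f,t)$ is virtually mixing under three hypotheses:
\begin{enumerate}[(a)]
\item $f$ is tamely ramified;
\item $G$ is a \textit{martingale group}, meaning that $\St_G(n)$ is level-transitive below each vertex of $\cL_n$;
\item if $f$ has euclidean orbifold, then $K$ has characteristic zero and cardinality at most $2^{\aleph_0}$.
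\end{enumerate}
His delay constant depends on the ramification portrait of $f$, and the quotient by his mixing subgroup is a finite Von Dyck group. Hypothesis (b) is needed for the commutator trick of \cite{FR}, on which his proof rests, and it fails for some maps of every even degree $d\geq4$ \cite{HZ}.

Our main result has none of these hypotheses, and its delay constant is the least possible.

\begin{Theorem}\label{T:main}
Let $f$ be a separable rational function of degree $d\geq2$ over any field $K$, and let $G=G_\infty(\Ksep,f,t)$.
\begin{enumerate}[\normalfont(1)]
\item $G$ is virtually mixing with delay constant $N=0$. That is, the normal subgroup
$$M:=\bigcap_{n\geq0}\ \bigcap_{v\in\cL_n}\St_G(n)_v$$
has finite index in $G$.
\item Among the mixing subgroups of $G$, for all delay constants, there is a largest one, $M_\infty$. It is open and normal, and $G/M_\infty$ acts faithfully on a curve of genus at most $1$ to which $f$ lifts.
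\item $G$ is mixing if and only if $f$ is not a dynamical pullback.
\end{enumerate}
\end{Theorem}

Dynamical pullbacks are recalled in Section \ref{s:fields}. Part (3) is \cite[Theorem 4]{Radi} without (a) and (b). Part (1) shows that (b) can fail only by a bounded amount: $\St_G(n)$ has at most $[G:M]$ orbits on each level below a vertex of $\cL_n$. The conclusion of (1) is immediate for regular branch groups; see \cite{Wandering,Indices} for recent conditions under which $G$ is of this kind. It fails for some topologically finitely generated fractal groups (Example \ref{ex:heis}).

In the tame case, the dependence on the ramification portrait can be replaced by a dependence on the degree.

\begin{Theorem}\label{T:tame}
For each $d\geq2$ there is a constant $c(d)$ such that, for every tamely ramified rational function of degree $d$ over any field,
\begin{enumerate}[\normalfont(1)]
\item $[G:M]\leq c(d)$;
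\item $M_\infty$ is a mixing subgroup with delay constant at most $\log_2c(d)$;
\item $G/M_\infty$ is a finite Von Dyck group: it is cyclic, dihedral, $A_4$, $S_4$ or $A_5$.
\end{enumerate}
Any such constants satisfy $c(d)\geq\sqrt{2d}$ for infinitely many $d$.
\end{Theorem}

We do not know whether $[G:M]$ is bounded in terms of $d$ for wildly ramified maps, which occur only in characteristic at most $d$. Also, unlike \cite{Radi}, we do not give generators for our mixing subgroups.

For arithmetic groups, the sufficient condition of \cite[Corollary 3]{Radi} becomes a characterization.

\begin{Corollary}\label{C:arith}
Let $f$ be a separable rational function of degree $d\geq2$ over any field $K$. Then $G_\infty(K,f,t)$ is virtually mixing if and only if $\Ksep\cap K_\infty(f,t)$ is finite over $K$. In that case one can take $N=0$.
\end{Corollary}

The proof replaces the commutator trick and the energy of paths of \cite{Radi} by group laws, the Riemann--Hurwitz formula and generalized Jacobians. Some of the tools have earlier sources. The link between project invariant subgroups and lifts of $f$ is due to Adams \cite{Adams}, who also applied it to virtually pro-$p$ groups. Forcing a cover down to genus at most $1$ along maps of large degree is in the spirit of Pakovich \cite{Pakovich}. Orbits of subgroups and common quotients of pairs of sections are used in a related way in \cite{Indices}, to study branchness for post-critically finite complex maps. Our passage from pairwise to joint independence is the commutator argument of Ribet's lemma \cite{Ribet}.

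\subsection*{Organization}
Section \ref{s:groups} contains the group theory and reduces Theorem \ref{T:main}(1) to two finiteness conditions. Section \ref{s:IGG} treats ramification and descent. Section \ref{s:small} studies the field generated by the small orbit of $t$. Theorem \ref{T:main} and Corollary \ref{C:arith} are proved in Section \ref{s:main}, and Theorem \ref{T:tame} in Section \ref{s:tame}.

\section{Groups acting on trees}\label{s:groups}

\subsection{Projections of normal subgroups}

Identify $T$ with the tree of words in $\{1,\dots,d\}$. Sections are defined by $g(vw)=g(v)\,g|_v(w)$, so that $(gh)|_v=g|_{h(v)}h|_v$. We write $\pi_n$ for restriction to the first $n$ levels and $\st_G(v)$ for the stabilizer of $v$. A group $G$ is \textit{fractal} if it is level-transitive, contains the sections of its elements, and satisfies $G_v=G$ for all $v$. Any two vertices $v,w$ of the same level are then related by some $g\in G$ with $g(v)=w$ and $g|_v=1$.

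In this section $G$ is a closed fractal group. Normal subgroups, commutator subgroups and quotients of profinite groups are understood in the topological sense. Every simple quotient of a closed subgroup of $G$ is a subquotient of $\Sym(d)$, so it has order at most $d!$.

Let $R\lhd G$. The group $R_v$ is normal in $G$ and depends only on $n=|v|$; we call it $R_{[n]}$. All the orbits of $R$ on $\cL_n$ have the same size $o_n(R)$, and
\begin{equation}\label{e:orbits}
(R_{[n]})_{[m]}=R_{[n+m]},\qquad o_{n+m}(R)=o_n(R)\,o_m(R_{[n]}).
\end{equation}
The subgroup $R$ is \textit{project invariant} if $R_{[1]}\leq R$. We call it \textit{wide} if $o_n(R)\to\infty$. By \eqref{e:orbits}, if $R$ is wide then so is each $R_{[n]}$, and if $R$ is not wide then $R_{[n]}=1$ for large $n$.

Put
$$M_N:=\bigcap_{n\geq0}\St_G(n)_{[n+N]},\qquad M:=M_0,\qquad M_\infty:=\overline{\bigcup_{N\geq 0}M_N}.$$
The intersections are decreasing, because $\St_G(n+1)_{[1]}\leq\St_G(n)$.

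\begin{lemma}\label{l:basic}
We have $M_N=M_{[N]}$, $M_N\leq M_{N+1}$, $(M_\infty)_{[1]}=M_\infty$ and $o_n(M)\geq2^n$. The mixing subgroups with delay constant $N$ are the subgroups of $M_N$ that have finite index in $G$.
\end{lemma}

\begin{proof}
By compactness, projection commutes with decreasing intersections, so $M_N=M_{[N]}$. From $\St_G(n+1)_{[n+1+N]}\leq\St_G(n)_{[n+1+N]}$ we get $M_N\leq M_{N+1}$, and then the description of the mixing subgroups. Vertex stabilizers are open, so projection also commutes with closures of increasing unions. Hence $(M_\infty)_{[1]}=M_\infty$.

Suppose that $o_1(M)=1$. By compactness $\St_G(n)_{[n]}\leq\St_G(1)$ for all large $n$. Then $\St_G(n)=\St_G(n+1)$ for all large $n$ and $G$ is finite, which is absurd. Therefore $o_n(M)=\prod_{j<n}o_1(M_j)\geq2^n$.
\end{proof}

\begin{example}\label{ex:heis}
Let $G$ be the Heisenberg group over $\ZZ_2$, with the endomorphism $\delta(a,b,c)=(2a,2b,4c)$. It is fractal on the tree of cosets of the subgroups $\delta^n(G)$. The level stabilizer $\St_G(n)$ is the normal core of $\delta^n(G)$, which consists of the triples divisible by $4^n$. So every $M_N$ is the center of $G$, and $G$ is not virtually mixing.
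\end{example}

\subsection{Laws}

We use Birkhoff's theorem in the following form \cite[Chapter 1, \S5]{Neumann}. If a finite group with $r$ generators satisfies all the laws of a finite group $P$, then it is a subquotient of the direct power $P^{|P|^r}$.

\begin{lemma}\label{l:laws}
\begin{enumerate}[\normalfont(1)]
\item The group $M_N/M$ satisfies every law of $\pi_N(G)$.
\item Map $G$ to $(G/M)\wr\Sym(\cL_2)$ by taking sections at level $2$. The image of $M$ satisfies every law of $\pi_2(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $w$ be a law of $\pi_N(G)$ and $h$ a tuple in $M_N$. Given $n$ and $v\in\cL_{n+N}$, choose a tuple $\tilde h$ in $\St_G(n)\cap\st_G(v)$ with section $h$ at $v$. The sections of $w(\tilde h)$ at level $n$ are values of $w$ in $G$, so $w(\tilde h)\in\St_G(n+N)$. Thus $w(h)\in\St_G(n+N)_{[n+N]}$ for every $n$.

(2) Let $w$ be a law of $\pi_2(M)$ and $h$ a tuple in $M$. For large $n$ we have $\pi_2(\St_G(n)_{[n]})=\pi_2(M)$. Choose $\tilde h$ in $\St_G(n)$ with section $h$ at some vertex of $\cL_n$. As before, $w(\tilde h)\in\St_G(n+2)$. So $w(h)$ fixes $\cL_2$, and its sections at that level lie in $\St_G(n+2)_{[n+2]}$ for all large $n$.
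\end{proof}

The next lemma takes the place of the commutator trick. It needs no martingale hypothesis and creates no delay.

\begin{lemma}\label{l:rist}
Suppose that an element of $\St_G(2)$ has trivial sections at all vertices of $\cL_2$ but one. Then the remaining section belongs to $M$.
\end{lemma}

\begin{proof}
The sections that arise in this way at a given vertex form a subgroup $D$, independent of the vertex. Suppose that $D\not\leq M$. Choose a finite quotient $Q$ of $G/M$ in which the image of $D$ contains an element $c$ of prime order $\ell$. Let $\bar M\lhd\bar G$ be the images of $M$ and $G$ in $Q\wr\Sym(\cL_2)$. For every $u\in\cL_2$, the group $\bar G$ contains the element $c_u$ of the base group with coordinate $c$ at $u$ and $1$ elsewhere. By Lemma \ref{l:laws}(2), $\bar M$ is a subquotient of a power of $P:=\pi_2(M)$.

Let $\ell^s$, $s\geq0$, be the largest order of an $\ell$-element of $P$. Lift an element of this order to an $\ell$-element $g\in\bar M$. The exponent of $\bar M$ divides that of $P$, so $g^{\ell^s}=1$. Let $\mathcal C\subseteq\cL_2$ be a cycle of $g$ of length $\ell^s$, and let $u\in\mathcal C$.

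Suppose that some $x\in\bar M$ moves $u$ out of $\mathcal C$. Then $h=c_uxc_u^{-1}x^{-1}$ lies in $\bar M$ and in the base group, and it agrees with $c_u$ on $\mathcal C$. So $(gh)^{\ell^s}$ lies in the base group and has coordinate $c$ at $u$. The order of $gh$ is then divisible by $\ell^{s+1}$, a contradiction.

Hence $\mathcal C$ is an orbit of $P$, and all orbits of $P$ have size $\ell^s=o_2(M)\geq4$. A Sylow $\ell$-subgroup of $\Sym(\ell^s)$ has nilpotency class $\ell^{s-1}$ \cite{Kaloujnine}. So the $\ell$-subgroups of $P$, and therefore those of $\bar M$, have class at most $\ell^{s-1}$. On the other hand, the conjugates of $c_u$ under $\langle g\rangle$ generate a module isomorphic to $\FF_\ell[X]/(X-1)^{\ell^s}$, on which $g$ acts as $X$. The $\ell$-subgroup $\langle g,[c_u,g]\rangle$ of $\bar M$ thus has class at least $\ell^s-1>\ell^{s-1}$. This is again a contradiction.
\end{proof}

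\subsection{A criterion for delay zero}

\begin{proposition}\label{p:criterion}
The subgroup $M$ is open if the following two conditions hold.
\begin{enumerate}[\normalfont(A)]
\item $M_\infty$ is open.
\item Each open subgroup of $G/M$ has only finitely many maximal open normal subgroups.
\end{enumerate}
Condition {\normalfont(B)} holds if $G/M$ is topologically finitely generated.
\end{proposition}

\begin{proof}
Suppose that $M_N\neq M_\infty$ for all $N$. Each $M_N$ lies in a maximal open normal subgroup of $M_\infty$, and by (A) and (B) only finitely many of these contain $M$. One of them then contains every $M_N$, which is impossible. So $M_N=M_\infty$ is open for some $N$.

For a profinite group $X$, let $\Rad(X)$ be the intersection of its maximal open normal subgroups, with $\Rad(1)=1$. Since $X/\Rad(X)$ is a product of simple groups, a surjection $X\to X'$ maps $\Rad(X)$ onto $\Rad(X')$. Let $s=|\pi_N(G)|$. The $s$th iterate of $\Rad$ kills every subgroup of $\pi_N(G)$, and hence every subquotient of a finite power of $\pi_N(G)$. By Lemma \ref{l:laws}(1) it kills every finite quotient of $M_N/M$, and hence $M_N/M$ itself. By (B), each of the $s$ steps has finite index. So $M_N/M$ is finite.

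The last assertion holds because the simple quotients in (B) have order at most $d!$.
\end{proof}

\section{Iterated Galois groups}\label{s:IGG}

\subsection{Fields and sections}\label{s:fields}

From now on $f$ is separable of degree $d\geq2$. A purely inseparable extension of constants does not change Galois groups, so we work over an algebraic closure $k$ of $K$, of characteristic $p\geq0$. Let $\Omega$ be a separable closure of $k(t)$, and put
$$K_n:=k(\cL_n),\qquad K_\infty:=\bigcup_nK_n,\qquad G:=\Gal(K_\infty/k(t)),\qquad t_n:=f^n(t).$$
We write $g(E)$ for the genus of a function field $E$ over $k$.

If $y\in\Omega$ satisfies $f^m(y)=t_n$ for some $m$ and $n$, then $\Omega$ is also a separable closure of $k(y)$. So some $k$-automorphism of $\Omega$ sends $t$ to $y$. If $E/k(t)$ is Galois, the image of $E$ depends only on $y$, and we denote it by $E^y$. The \textit{pullback} of $E$ is the Galois extension $f^*E:=E^{t_1}(t)$ of $k(t)$. Note that $(f^*)^nE=E^{t_n}(t)$.

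We label the tree as in \cite{Adams,AH}. Choose $k$-automorphisms $\lambda_1,\dots,\lambda_d$ of $\Omega$ that send $t$ to the $d$ points of $f^{-1}(t)$. For a word $v=x_1\dots x_n$, put $\lambda_v=\lambda_{x_1}\cdots\lambda_{x_n}$ and identify $v$ with $\lambda_v(t)$. If $\sigma\in\Gal(\Omega/k(t))$, its section at $v$ is induced by $\lambda_{\sigma(v)}^{-1}\sigma\lambda_v$. Moreover $\lambda_v\sigma\lambda_v^{-1}$ fixes $v$ and has section $\sigma$ there. So $G$ is a closed fractal group. The same labeling and argument apply to $G_\infty(K,f,t)$.

Let $R\lhd G$ have fixed field $\Lambda$, and let $v\in\cL_n$. The fixed field of $R\cap\st_G(v)$ is $\Lambda(v)$, which has degree $o_n(R)$ over $\Lambda$. Applying $\lambda_v^{-1}$ gives
\begin{equation}\label{e:dict}
\text{the fixed field of $R_{[n]}$ is } K_\infty\cap\Lambda^{t_n}(t),\qquad [\Lambda^{t_n}(t):\Lambda^{t_n}]=o_n(R).
\end{equation}
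We write $\Lambda_N$ for the fixed field of $M_N$.

In this language, $f$ is a \textit{dynamical pullback} in the sense of \cite{Radi} if $K_\infty$ contains a finite Galois extension $C\neq k(t)$ of $k(t)$ with $f^*C=C$. The next lemma is essentially \cite[Theorem 8]{Adams}, where $f$ is assumed to be tame. By \eqref{e:dict}, it applies to the fixed field of any open normal project invariant subgroup.

\begin{lemma}\label{l:lift}
Let $C/k(t)$ be finite Galois with $C\subseteq f^*C$. Then $C=f^*C$, and $f$ lifts to a separable endomorphism $\tilde f$ of degree $d$ of the curve with function field $C$. In particular $g(C)\leq1$. The iterate $\tilde f^n$ corresponds to the extension $C/C^{t_n}$, whose Galois closure is $C^{t_n}(f^{-n}(t_n))$.
\end{lemma}

\begin{proof}
Since $[f^*C:k(t)]\leq[C:k(t)]$, we have $C=f^*C$. Hence $C=C^{t_n}(t)$, and comparing degrees over $k(t_n)$ gives $[C:C^{t_n}]=d^n$. So the conjugates of $t$ over $C^{t_n}$ are all the points of $f^{-n}(t_n)$. The automorphism $\lambda_1^{-1}$ sends $t$ to $t_1$ and $C$ onto $C^{t_1}\subseteq C$; this defines $\tilde f$. The Riemann--Hurwitz formula gives $g(C)\leq 1$.
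\end{proof}

\subsection{Ramification}

Let $C_f$ be the set of critical points of $f$, so $\#C_f\leq2d-2$. The extension $K_\infty/k(t)$ is unramified outside $P_f=\bigcup_{n\geq1}f^n(C_f)$. We say that a Galois extension has \textit{breaks at most $u_0$} if its upper ramification groups $I^u$ are trivial for $u>u_0$, at every place. See \cite[Chapter IV]{SerreLF} for the upper numbering.

\begin{lemma}\label{l:breaks}
Let $F_0\subseteq\dots\subseteq F_n$ be finite separable extensions of function fields. If the Galois closure of each $F_i/F_{i-1}$ has breaks at most $u_0$, then so does the Galois closure of $F_n/F_0$.
\end{lemma}

\begin{proof}
Let $I$ be an inertia group in a large finite Galois extension of $F_0$. For $H\leq I$ the Herbrand functions satisfy $\varphi_H\geq\varphi_I$, because $[H:H_s]\leq[I:I_s]$ for all $s$. Therefore $I^u\cap H\leq H^u$. Let $I_{(i)}$ be the subgroup of $I$ fixing $F_i$, and let $u>u_0$. By hypothesis $I_{(i-1)}^u\leq I_{(i)}$, so $I^u_{(i-1)}\leq I^u_{(i)}$. Thus $I^u$ fixes $F_n$, for every choice of $I$.
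\end{proof}

Fix $u_0$ such that $K_1/k(t)$ has breaks at most $u_0$, taking $u_0=0$ if $f$ is tame. By the lemma, $K_\infty/k(t)$ has breaks at most $u_0$.

Suppose that a Galois subextension $\Lambda$ of $K_\infty/k(t)$ has only $r<\infty$ branch points, and let $F\subseteq\Lambda$ be finite over $k(t)$. Then $\Lambda/F$ has finitely many branch points and bounded breaks. So the conductors of all the characters of $\Gal(\Lambda/F)$ are bounded by a single modulus. Also, in a finite Galois subextension of $\Lambda/k(t)$, the different exponent at a place with inertia group $I$ is at most $(1+u_0)|I|$. The Riemann--Hurwitz formula gives
\begin{equation}\label{e:genus}
\kappa(F):=\frac{2g(F)-2}{[F:k(t)]}\leq r(1+u_0).
\end{equation}
These remarks apply to $\Lambda_0$, even when $P_f$ is infinite.

\begin{proposition}\label{p:branch}
The extension $\Lambda_0/k(t)$ has at most $12d$ branch points.
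\end{proposition}

\begin{proof}
Let $\Pi=C_f\cup P_f$ and $c=\#C_f$. Call $a\in\Pi$ \textit{plain} if $a\notin C_f$ and no other point of $\Pi$ has image $f(a)$. Build $\Pi$ by adding the $c$ critical orbits one at a time. In each orbit, only the last new point, if there is one, can have the same image as an earlier point. So at most $2c$ points of $\Pi$ share their image with another, and at most $3c$ points are not plain. Since $f$ is injective on plain points, both $a$ and $f(a)$ are plain for all but at most $6c\leq12d$ points $a\in\Pi$.

For such an $a$, put $b=f^2(a)$. The map $f^2$ is unramified over $b$, and $f^{-2}(b)\cap\Pi=\{a\}$. An inertia group $I\leq G$ over $b$ therefore fixes $\cL_2$. Its projections at the $d^2$ vertices of $\cL_2$ are inertia groups over the $d^2$ points of $f^{-2}(b)$. All of them are trivial, except possibly the one over $a$. By Lemma \ref{l:rist} that one lies in $M$, so $\Lambda_0$ is unramified over $a$.
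\end{proof}

\subsection{Descent}

Call a finite group \textit{small} if it acts faithfully on a smooth projective curve of genus at most $1$ over $k$. Subgroups and quotients of small groups are small.

In genus $1$, the translations form an abelian normal subgroup with two generators. The quotient embeds in the automorphism group of an elliptic curve, which has order at most $24$ and derived length at most $3$. In genus $0$ we have Dickson's list \cite{VM}. It consists of the cyclic and dihedral groups, $A_4$, $S_4$, $A_5$, the groups $\mathrm{PSL}_2(q)$ and $\mathrm{PGL}_2(q)$ with $q$ a power of $p$, the elementary abelian $p$-groups, and Frobenius groups with elementary abelian kernel and cyclic complement. In particular, the fourth derived subgroup of a small group is trivial or non-abelian simple.

\begin{lemma}\label{l:virtab}
A quotient $Q$ of $G$ whose finite quotients are all small is virtually abelian.
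\end{lemma}

\begin{proof}
The composition factors have order at most $d!$, so $q$ is bounded in the list above. Hence each finite quotient of $Q$ has an abelian normal subgroup of bounded index, or is one of the Frobenius groups. If quotients of the first kind are cofinal, we conclude by compactness. Otherwise all sufficiently large quotients are Frobenius groups. A normal subgroup of such a group either contains the Frobenius kernel or lies in it. So a surjection between two of them preserves the index of the kernel, and we conclude in the same way.
\end{proof}

\begin{lemma}[Descent]\label{l:descent}
Let $R\lhd G$, and let $E\subseteq K_\infty$ be a finite Galois extension of $k(t)$ fixed by $R_{[n]}$. There is a Galois extension $E'/F'$ inside $K_\infty^{t_n}$, with $k(t_n)\subseteq F'\subseteq k(t)$, such that
$$E=E'(t),\qquad \Gal(E'/F')\cong\Gal(E/k(t)),\qquad [E:E']=o_n(R).$$
If $o_n(R)\geq g(E)$, then $g(E')\leq1$ and $\Gal(E/k(t))$ is small.
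\end{lemma}

\begin{proof}
Let $\Lambda$ be the fixed field of $R$ and put $F'=\Lambda^{t_n}\cap k(t)$. The fields $\Lambda^{t_n}$ and $k(t)$ are linearly disjoint over $F'$, and restriction identifies $\Gal(\Lambda^{t_n}(t)/k(t))$ with $\Gal(\Lambda^{t_n}/F')$. By \eqref{e:dict}, the field $E'=E\cap\Lambda^{t_n}$ has the stated properties. Finally, $g(E)-1\geq o_n(R)(g(E')-1)$.
\end{proof}

\section{The field of the small orbit}\label{s:small}

\subsection{Strategy}

The \textit{small orbit} of $t$ is the increasing union $\cO:=\bigcup_nf^{-n}(t_n)$. Put
$$S:=k(\cO),\qquad \cS:=\Gal(\Omega/S),\qquad \Delta_n:=\Gal(\Omega/k(t_n)),\qquad\Delta:=\bigcup_n\Delta_n.$$
The group $\Delta$ acts transitively on $\cO$, with kernel $\cS$. Conjugation by $\lambda_v$, for $v\in\cL_n$, shows that $\St_G(n)_{[n]}$ is the image in $G$ of $\Gal(\Omega/k(f^{-n}(t_n)))$. Hence $M$ is the image of $\cS$, and
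\begin{equation}\label{e:S}
\Lambda_0=K_\infty\cap S.
\end{equation}
If $S/k(t)$ is finite, as it is for power maps, then $M$ is open. When $S/k(t)$ is infinite we check the two conditions of Proposition \ref{p:criterion}. Condition (A) follows from Proposition \ref{p:wide}. Condition (B) is proved separately in the two cases of Proposition \ref{p:dichotomy}. We start with a test for the finiteness of $S$.

\begin{lemma}\label{l:finite}
Suppose that some finitely generated extension $L\neq k$ of $k$ inside $\Omega$ has only finitely many images under $\Delta$. Then $S/k(t)$ is finite.
\end{lemma}

\begin{proof}
Replacing $L$ by the compositum of its images, we may assume that it is stable under $\Delta$. Let $\cN\lhd\Delta$ be the kernel of the action on $L$. As $t$ is algebraic over $L$, the orbit $\cN t$ is finite. It lies in some $f^{-n}(t_n)$, so $\cN$ fixes $t_n$. Being normal, $\cN$ fixes every point of $\Delta t_n=f^n(\cO)$, and these points generate $S^{t_n}$. Since $\cN$ contains $\Gal(\Omega/L(t))$, we get $S^{t_n}\subseteq L(t)$. So $S^{t_n}/k(t_n)$ is finite, and therefore so is $S/k(t)$.
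\end{proof}

\subsection{Infinite groups of characters}

Let $F\subseteq\Omega$ be finite over $k(t)$. Characters are continuous and take values in $\QQ/\ZZ$. For a smooth connected commutative algebraic group $B$ over $k$, put $\widehat B=\varinjlim_m\Ext(B,\frac1m\ZZ/\ZZ)$. Given $\xi\in\widehat B$ and $\eta\in B(F)$, the Galois action on the fiber of $\xi$ over $\eta$ defines a character $\langle\xi,\eta\rangle$ of $\Gal(\Omega/F)$. This pairing is biadditive, functorial in $B$, and zero for $\eta\in B(k)$.

We need geometric class field theory, due to Rosenlicht, Lang and Serre.

\begin{theorem}[{\cite[Chapters V and VI]{SerreAG}; see also \cite{Guignard}}]\label{t:cft}
For a modulus $\mm$ on the curve of $F$, let $J_\mm$ be the generalized Jacobian and let $\eta_\mm\in J_\mm(F)$ be an Abel--Jacobi map.
\begin{enumerate}[\normalfont(1)]
\item Every point of $B(F)$ has the form $\alpha(\eta_\mm)+b$ for some modulus $\mm$, some homomorphism $\alpha:J_\mm\to B$ and some $b\in B(k)$. It lies in $B(k)$ only if $\alpha=0$.
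\item The map $\xi\mapsto\langle\xi,\eta_\mm\rangle$ is an isomorphism from $\widehat{J_\mm}$ onto the group of characters of conductor at most $\mm$.
\end{enumerate}
\end{theorem}

Let $V$ be a group of characters of $\Gal(\Omega/F)$. We say that $\sigma\in\Delta$ \textit{almost fixes} $V$ if there is a finite extension $F_\sigma$ of $F\cdot\sigma^{-1}(F)$ such that
$$\chi(\sigma u\sigma^{-1})=\chi(u)\qquad\text{for all }\chi\in V\text{ and }u\in\Gal(\Omega/F_\sigma).$$

\begin{lemma}\label{l:rigid}
Suppose that $V$ is infinite and that the conductors of its elements are bounded by a modulus $\mm$. Then there are a commutative algebraic group $A$ over $k$ and a point $\theta\in A(F)\setminus A(k)$ such that $\sigma\theta-\theta\in A(k)$ for every $\sigma$ that almost fixes $V$.
\end{lemma}

\begin{proof}
Write $J=J_\mm$ and $\eta=\eta_\mm$, and regard $V$ as a subgroup of $\widehat J$. Call a homomorphism $\alpha:B\to J$, with $B$ as above, \textit{null} if $\alpha^*V=0$. If $\alpha$ and $\alpha'$ are null, so is $\alpha+\alpha':B\times B'\to J$. Hence there is a null homomorphism whose image $B_0$ contains the images of all the others.

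If $\alpha$ is surjective, the kernel of $\alpha^*$ is a quotient of $\Hom(\ker\alpha,\QQ/\ZZ)$. This group is finite, since $\ker\alpha$ has finitely many components. As $V$ is infinite, it follows that $B_0\neq J$. Let $A=J/B_0$ and let $\theta$ be the image of $\eta$. By Theorem \ref{t:cft}(1), $\theta\notin A(k)$.

Let $\sigma$ almost fix $V$. We have $\langle\xi,\sigma^{-1}\eta\rangle(u)=\langle\xi,\eta\rangle(\sigma u\sigma^{-1})$. So the point $\sigma^{-1}\eta-\eta\in J(F_\sigma)$ pairs trivially with $V$. Write this point as $\alpha(\eta')+b$, where $\eta'$ is an Abel--Jacobi map for $F_\sigma$. By the injectivity in Theorem \ref{t:cft}(2), $\alpha$ is null. Its image lies in $B_0$, so $\sigma^{-1}\theta-\theta\in A(k)$. Applying $\sigma$ gives the claim.
\end{proof}

\subsection{Project invariant subgroups}

\begin{proposition}\label{p:wide}
If $S/k(t)$ is infinite, every wide project invariant normal subgroup $R$ of $G$ is open.
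\end{proposition}

\begin{proof}
Let $\Lambda$ be the fixed field of $R$. A finite Galois subextension $E$ of $\Lambda/k(t)$ is fixed by every $R_{[n]}$. For large $n$, Lemma \ref{l:descent} gives $E'/F'$ with $g(E')\leq1$. By Lemma \ref{l:virtab}, $G/R$ is virtually abelian.

By the Riemann--Hurwitz formula, the Galois extension $E'/F'$ has at most four branch points. So the branch points of $E=E'(t)$ lie in at most four fibers of $f^n$. They also lie in $P_f$. The set $P_f$ contains finitely many preperiodic points, and each infinite critical orbit meets a fiber of $f^n$ at most once. Thus the number of branch points of $E$ is bounded independently of $E$, and $\Lambda$ has finitely many branch points.

Suppose that $\Lambda/k(t)$ is infinite. Choose a finite Galois subextension $F$ with $\Lambda/F$ abelian, and let $V$ be the character group of $\Gal(\Lambda/F)$. Lemma \ref{l:rigid} applies to $V$ and gives a point $\theta$.

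Every $\sigma\in\Gal(\Omega/F^{t_n})$ almost fixes $V$. Indeed, let $u$ fix $F$, $\sigma^{-1}(F)$ and $F^{t_n}$. Then $u$ and $\sigma u\sigma^{-1}$ both fix $t$. They agree on $\Lambda^{t_n}$, which is abelian over $F^{t_n}$. By \eqref{e:dict} we have $\Lambda\subseteq\Lambda^{t_n}(t)$, so they agree on $\Lambda$.

Such a $\sigma$ moves $\theta$ by a constant, so it preserves the field of definition $k(\theta)\neq k$. Hence this field has at most $[F:k(t)]$ images under each $\Delta_n$, and therefore under $\Delta$. This contradicts Lemma \ref{l:finite}.
\end{proof}

\subsection{Elements of finite support}

Let $\cF_n$ be the subgroup of $\Delta$ that fixes $\cO\setminus f^{-n}(t_n)$ pointwise. It is a closed normal subgroup of $\Delta_n$, and $\cF_n/\cS$ is finite. The union $\cF:=\bigcup_n\cF_n$ consists of the elements that move only finitely many points of $\cO$.

\begin{proposition}\label{p:dichotomy}
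If $S/k(t)$ is infinite, then the orbit $\cF t$ is infinite or $G$ is virtually pro-$\ell$ for some prime $\ell$.
\end{proposition}

\begin{proof}
Let $M^*$ be the intersection of the kernels of all surjections from $M$ onto finite groups $X$ such that $X/Z(X)$ is small. Let $R$ be the intersection of the lower central series of $M^*$. Both groups are normal in $G$.

\smallskip
\textit{Step 1: pairwise independence.} Fix $m$. For $y\in\cO$ let $\cN_y$ be the subgroup of $\cS$ that fixes $f^{-m}(y)$ pointwise. It is open and normal in $\cS$, and $\cS/\cN_t=\pi_m(M)$. Put $X_y=\cS/\cN_t\cN_y$. We claim that $X_y/Z(X_y)$ is small for all but finitely many $y$.

Suppose not, and choose $\tau_y\in\Delta$ with $\tau_y(t)=y$. Both $\cN_t\cN_y$ and $\tau_y^{-1}\cN_t\cN_y\tau_y$ lie between $\cN_t$ and $\cS$, so they take finitely many values. Hence there is an infinite set of exceptions $y$ on which both are constant. Call the second value $\cN$, and put $X=\cS/\cN\cong X_y$.

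Let $\Delta'$ be the normalizer of $\cN$ in $\Delta$. It contains $\tau_{y'}^{-1}\tau_y$ for all $y,y'$ in our infinite set, so $\Delta't$ is infinite. It also contains $\Gal(\Omega/K_m)$, which acts trivially on $\cS/\cN_t$ by conjugation. Let $E_n\subseteq K_m$ be the fixed field of the kernel of $\Delta'\cap\Delta_n\to\Aut(X)$. Then $E_0/E_n$ is separable, and
$$[E_0:E_n]\geq\frac{[\Delta'\cap\Delta_n:\Delta'\cap\Delta_0]}{|\Aut(X)|}\longrightarrow\infty.$$
So $g(E_n)\leq1$ for large $n$. The image of $\Delta'\cap\Delta_n$ in $\Aut(X)$ acts faithfully on $E_n$, and it contains the image $X/Z(X)$ of $\cS$. Thus $X/Z(X)$ is small, a contradiction.

\smallskip
\textit{Step 2: $\#\cF t\geq o_m(R)$ for every $m$.} By Step 1, for all $y$ outside a finite set $\cO_0$, the image of $\cN_y$ in $\pi_m(M)$ contains $\pi_m(M^*)$. For $y_1,\dots,y_s\notin\cO_0$, the intersection of the $\cN_{y_i}$ contains the iterated commutator $[\cN_{y_1},\dots,\cN_{y_s}]$. So its image contains $\pi_m(R)$. By compactness, the same holds for $\bigcap_{y\notin\cO_0}\cN_y$.

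This last group moves only finitely many points of $f^{-m}(\cO)$, and its orbit through a vertex $v\in\cL_m$ has at least $o_m(R)$ points. Since $\lambda_v$ maps $\cO$ onto $f^{-m}(\cO)$, conjugating the group by $\lambda_v^{-1}$ gives a subgroup of $\cF$. This proves Step 2.

\smallskip
\textit{Step 3: a normal series.} Assume now that $\cF t$ is finite, so that $R$ is not wide. Let $M^{**}\geq M^*$ be the intersection of the kernels of all surjections from $M$ onto small groups. The group $M^*/R$ is pronilpotent and $M^{**}/M^*$ is abelian. The fourth derived subgroup of $M/M^{**}$ is a subdirect product of non-abelian simple groups, and hence a Cartesian product of such groups. Only primes up to $d$ divide the order of $G$.

So there is a finite series from $R$ to $M$, with terms normal in $G$, in which each factor is a pro-$\ell$ group for some $\ell$ or a product of non-abelian simple groups. Since $M$ is wide, there are consecutive terms $R'\leq R''$ such that $R''$ is wide and $R'$ is not. Then $R''/R'$ is infinite, and $R'_{[n]}=1$ for large $n$.

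Suppose that $R''/R'$ is pro-$\ell$. For large $n$, the group $R''_{[n]}$ is a wide normal pro-$\ell$ subgroup of $G$. So the largest normal pro-$\ell$ subgroup $O_\ell(G)$ is wide. It is project invariant, because $O_\ell(G)_{[1]}$ is normal and pro-$\ell$. By Proposition \ref{p:wide} it is open, as required.

\smallskip
\textit{Step 4: the other kind of factor does not occur.} Suppose that $R''/R'=\prod_{i\in I}X_i$, with $I$ infinite and each $X_i$ non-abelian simple. The group $G$ permutes $I$ with finite orbits. For an invariant subset $I'$, let $W(I')\lhd G$ be the preimage of $\prod_{i\in I'}X_i$. If $I'$ is cofinite, then $W(I')$ is open in $R''$, hence wide. So, given $j$, there are a finite invariant set $I''\subseteq I'$ and an $n$ with $o_n(W(I''))>j$.

Choose such sets disjointly for $j=1,2,\dots$, and assign them alternately to two sets $I_1$ and $I_2$. The groups $W_1=W(I_1)$ and $W_2=W(I_2)$ are wide, and $[W_1,W_2]\leq R'$.

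Fix $m$ and take $n$ large. The normal subgroups $\pi_m((W_1)_{[n]})$ and $\pi_m((W_2)_{[n]})$ of $\pi_m(G)$ commute, so their intersection is abelian. Their fixed fields have genus at most $g(K_m)$, so by Lemma \ref{l:descent} both have small quotients. Thus $\pi_m(G)$ has at most two non-abelian composition factors, counted with multiplicity, for every $m$. This is impossible, since $I$ is infinite.
\end{proof}

\section{Iterated Galois groups are virtually mixing}\label{s:main}

\subsection{The case of an infinite orbit}

\begin{proposition}\label{p:finitary}
If $\cF t$ is infinite, then condition {\normalfont(B)} holds.
\end{proposition}

\begin{proof}
Otherwise there are a finite extension $F\subseteq\Lambda_0$ of $k(t)$ and a simple group $X$ such that $\Lambda_0$ contains infinitely many Galois extensions of $F$ with group $X$.

Suppose first that $X$ is cyclic. The group $V$ of characters of $\Gal(\Lambda_0/F)$ is infinite, and its conductors are bounded by Proposition \ref{p:branch}. Let $A$ and $\theta$ be given by Lemma \ref{l:rigid}. If $\sigma\in\cF_n$ and $u$ fixes $f^{-n}(t_n)$ pointwise, then $\sigma$ and $u$ have disjoint supports in $\cO$. They therefore commute on $S\supseteq\Lambda_0$. So every $\sigma\in\cF$ almost fixes $V$, and
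$$\rho:\cF\to A(k),\qquad\rho(\sigma)=\sigma\theta-\theta,$$
is a homomorphism.

Each $\sigma\in\cF$ fixes a point of the infinite orbit $\cF t$, so it is conjugate in $\cF$ to an element of $\Delta_0$. As $\Delta_0\theta$ is finite, $\rho$ has finite image. Its kernel fixes $k(\theta)$, over which $t$ is algebraic. Hence $\cF t$ is finite, a contradiction.

Suppose now that $X$ is non-abelian. Then $\Gamma=\Gal(\Omega/F)$ maps onto $X^{\mathbb N}$ through $\Gal(\Lambda_0/F)$, and $\cS$ lies in the kernel. For each $n$, the image of $\Gamma\cap\cF_n$ is a finite normal subgroup, so it involves only finitely many factors. Hence there is a Galois extension $E/F$ inside $\Lambda_0$, with group $X\times X$, that is fixed by $\Gamma\cap\cF_n$.

Let $E'$ be the fixed field of $\Gal(\Omega/E)\cF_n$. The group $\Gamma\cF_n/\Gal(\Omega/E)\cF_n\cong X\times X$ acts faithfully on $E'$, and $[E:E']\geq\#\cF_nt$. By \eqref{e:genus}, $g(E)$ is bounded independently of $n$. So $g(E')\leq1$ for large $n$. But $X\times X$ is not small.
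\end{proof}

\subsection{The virtually pro-$\ell$ case}

We use Grothendieck's theorem \cite[Expos\'e XIII, Corollaire 2.12]{SGA1}: a tame Galois extension of a function field of genus $g$ over $k$, with $r$ branch points, has a Galois group that is topologically generated by $2g+r$ elements.

\begin{proposition}\label{p:prol}
If $G$ is virtually pro-$\ell$, then $G/M$ is topologically finitely generated.
\end{proposition}

\begin{proof}
It is enough to show that the wild inertia groups of $\Lambda_0/k(t)$ are finite. Indeed, by Proposition \ref{p:branch}, $\Lambda_0$ is then tame and finitely branched over a finite extension of $k(t)$. The finiteness is clear if $\ell\neq p$, so let $\ell=p$.

The subgroup $O_p(G)$ is open and project invariant. Apply Lemma \ref{l:lift} to its fixed field $C$. Conjugating by $\lambda_1^n$ shows that the Galois closure of $\tilde f^n$, as an extension of $C$, is $CK_n$. If $g(C)=1$, then $K_\infty/C$ is unramified and we are done. If $g(C)=0$, then $\tilde f$ is a rational function with the same field $K_\infty$ and with group $O_p(G)$. Its small orbit field contains $S$, again by Lemma \ref{l:lift}. In view of \eqref{e:S}, we may replace $f$ by $\tilde f$ and assume that $G$ is pro-$p$.

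Now each $k(v)/k(t)$ is a tower of cyclic extensions of degree $p$ between fields of genus $0$. By the Riemann--Hurwitz formula, each step has one branch point, with break $1$. By Lemma \ref{l:breaks}, every inertia group $I$ of $K_n/k(t)$ satisfies $I=I_1$ and $I_2=1$. So $I$ is elementary abelian.

Let $a\in\PP^1(k)$. If $a$ is not periodic, the sets $f^{-n}(a)$ are pairwise disjoint, so only finitely many of them meet $C_f$. The inertia groups of $K_\infty$ over $a$ are then finite. If $a$ is periodic, we may assume that $f(a)=a$, since passing to an iterate changes neither $K_\infty$ nor $S$.

For $b\in\PP^1(k)$, let $X_b$ be the group of $\FF_p$-valued characters of the absolute Galois group of the completion of $k(t)$ at $b$. The map $f$ induces restriction maps $X_{f(b)}\to X_b$, which are bijective for $b\notin C_f$. Let $\Phi:X_a\to X_a$ be the one at $a$. For $b\in f^{-n}(a)$, let $Y_{n,b}$ be the kernel of the map $X_a\to X_b$ induced by $f^n$; it is finite. The completion of $K_n$ over $a$ is the elementary abelian extension with character group $Y_n=\sum_bY_{n,b}$. The completion of $k(f^{-n}(t_n))=(f^*)^nK_n$ over $a$ has character group $\Phi^nY_n$.

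Given $b\in f^{-n}(a)$, let $i\geq0$ be least with $f^i(b)=a$. Then $\Phi^{n-i}Y_{n,b}\subseteq Y_{i,b}$. The group $Y_{i,b}$ is zero if none of $b,f(b),\dots,f^{i-1}(b)$ is critical. Otherwise it is determined by the first critical point in this list. So all these groups lie in one finite subgroup $W\leq X_a$, and
\begin{equation}\label{e:local}
\Phi^nY_n\subseteq W+\Phi W+\dots+\Phi^nW\qquad\text{for all }n.
\end{equation}

Let $U=\sum_{i\geq0}\Phi^iW$. This is a finitely generated module over the polynomial ring $\FF_p[\Phi]$. Its torsion submodule is finite, and the quotient by it is free. Fix a basis of the quotient, and let $\delta$ bound the degrees of the coordinates of the elements of $W$.

Let $\chi$ be a character of the completion of $K_\infty\cap S$ over $a$. Since $\chi$ comes from $S$, \eqref{e:local} gives $\chi\in U$. Since it comes from $K_\infty$, it lies in some $Y_n$. By \eqref{e:local}, the coordinates of $\Phi^n\chi$ have degree at most $n+\delta$, so those of $\chi$ have degree at most $\delta$. This leaves finitely many possibilities for $\chi$.
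\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{T:main}]
(1) If $S/k(t)$ is finite, use \eqref{e:S}. Suppose that it is infinite. By Lemma \ref{l:basic}, $M_\infty$ is wide and project invariant, so Proposition \ref{p:wide} gives condition (A). Propositions \ref{p:dichotomy}, \ref{p:finitary} and \ref{p:prol} give condition (B). By Proposition \ref{p:criterion}, $M$ is open.

(2) By (1), the chain $M_0\leq M_1\leq\cdots$ stabilizes. So $M_\infty$ is the largest mixing subgroup, by Lemma \ref{l:basic}. Now apply Lemma \ref{l:lift} to its fixed field.

(3) If $M_\infty\neq G$, its fixed field shows that $f$ is a dynamical pullback. Conversely, suppose that $C\neq k(t)$ is a finite Galois subextension of $K_\infty$ with $f^*C=C$. Let $R=\Gal(K_\infty/C)$. Then $R_{[1]}=R$ by \eqref{e:dict}, and $R\geq\St_G(n)$ for some $n$. Hence $R=R_{[n+N]}\geq M_N$ for all $N$, and $M_\infty\neq G$.
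\end{proof}

\subsection{Arithmetic iterated Galois groups}

\begin{proof}[Proof of Corollary \ref{C:arith}]
Let $G'=G_\infty(K,f,t)$ and $K'=\Ksep\cap K_\infty(f,t)$. The group $G$ is the kernel of the surjection $G'\to\Gal(K'/K)$. If $K'/K$ is finite, then $M$ has finite index in $G'$, and it is a mixing subgroup of $G'$ with delay constant $0$.

Conversely, the elements of $\St_{G'}(n)$ fix $\Ksep\cap K(\cL_n)$. So do their sections, because each $\lambda_v$ fixes the constants. Letting $n$ grow, we see that every mixing subgroup of $G'$ lies in $G$. If there is one, then $K'/K$ is finite.
\end{proof}

\section{The tamely ramified case}\label{s:tame}

In this section $f$ is tamely ramified, so $K_\infty/k(t)$ is tame. The word \textit{bounded} means bounded in terms of $d$ alone. By Proposition \ref{p:branch}, the finite group $G/M$ has $12d$ generators, and $\kappa(E)\leq12d$ for every subextension $E$ of $\Lambda_0/k(t)$.

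We recall Hurwitz's bound: a tame Galois cover of $\PP^1$ of degree $m$ and genus $g\geq2$ satisfies $2g-2\geq m/42$. If the genus is $0$, every automorphism has a fixed point, so the Galois group has order prime to $p$. It is then cyclic, dihedral, $A_4$, $S_4$ or $A_5$.

\subsection{Uniformizing the index}

\begin{proof}[Proof of Theorem \ref{T:tame}(1) and (2)]
Since $M_{j+1}=(M_j)_{[1]}$, the chain of the $M_j$ is constant from its first repetition on. So (2) follows from (1).

Fix the least $N$ with $2^N>504d=42\cdot12d$, and let $Q=G/M_N$. It is enough to bound $|Q|$. Indeed, $M_N/M$ then has a bounded number of generators, and it has bounded order by Lemma \ref{l:laws}(1) and Birkhoff's theorem.

\smallskip
\textit{Step 1: the structure of $Q$.} Apply Lemma \ref{l:descent} with $R=M$ and $E=\Lambda_N$. It realizes $Q$ as the group of a tame Galois cover $E'$ of $\PP^1$ with
$$2g(E')-2\leq 12d\,|Q|/2^N<|Q|/42.$$
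So $g(E')\leq1$, and $Q$ has an abelian subgroup with two generators and index at most $60$. A subgroup of $Q$ of exponent $e$ therefore has order at most $60e^2$.

\smallskip
\textit{Step 2: a large cover whose pullbacks stay in $\Lambda_0$.} Let $n$ be a bounded integer, to be chosen in Step 3. For $j\leq n+N$ choose $v_j\in\cL_j$. By Lemma \ref{l:laws}(1), the subgroup $M_{N+j}/M_N$ of $Q$ has bounded exponent, and hence bounded order.

Taking sections at $v_j$ maps the image of $\st_G(v_j)$ in $Q$ onto $G/M_{N+j}$. The kernel $Z_j$ has order at most $[M_{N+j}:M_N]$, and it has at most $d^j$ conjugates in $Q$. By Dietzmann's lemma \cite[14.5.7 and its proof]{Robinson}, a conjugation-invariant set of $s$ elements of order at most $e$ generates a group whose order is bounded in terms of $s$ and $e$. So the normal closure $Z$ of all the $Z_j$ in $Q$ has bounded order.

Let $E\subseteq\Lambda_N$ be the fixed field of $Z$. It remains to bound $[E:k(t)]$. The field $E(v_j)$ is fixed by each element of $\st_G(v_j)$ whose section at $v_j$ lies in $M_{N+j}$. Thus $E(v_j)\subseteq\Lambda_{N+j}^{v_j}$, and
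$$E_j:=(f^*)^jE\subseteq\Lambda_0\qquad\text{for }j\leq n+N.$$
The Riemann--Hurwitz formula for $E_{j+1}/E_j^{t_1}$ gives $\kappa(E_{j+1})\geq d\,\kappa(E_j)$. For $j\leq n$ we get $\kappa(E_j)\leq12d/d^N<1/42$, so $g(E_j)\leq1$.

\smallskip
\textit{Step 3: two pullbacks coincide.} Suppose that $[E:k(t)]>60d^n$. If $g(E)=1$, let $H$ be the group of translations in $\Gal(E/k(t))$. If $g(E)=0$, then $\Gal(E/k(t))$ is cyclic or dihedral, and we let $H$ be a cyclic subgroup of index at most $2$. Let $C$ be the fixed field of $H$ and put $C_j=(f^*)^jC\subseteq E_j$ for $j\leq n$. Each $C_j$ has degree at most $24$ over $k(t)$.

In the first case, $C_j$ lies between the fields $C^{t_j}$ and $E_j$, so it has genus $1$. We put $\cP_j=\emptyset$.

In the second case, $E/C$ is totally ramified over a set $\cP_0$ of two places of $C$. Let $\cP_j$ be the set of places of $C_j$ above the corresponding two places of $C^{t_j}$. Over each of them, $E_j/C_j$ has ramification index at least $|H|/d^n>30$. As $g(E_j)\leq1$, the Riemann--Hurwitz formula forces $g(C_j)=0$ and $\#\cP_j=2$.

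The group $G/M$ has $12d$ generators, and $\cP_j$ lies over the branch points of $\Lambda_0$. So the number of possible pairs $(C_j,\cP_j)$ has a bound that depends only on $d$, and not on $n$. Take $n$ to be this bound. Then $(C_i,\cP_i)=(C_j,\cP_j)$ for some $0\leq i<j\leq n$.

By Lemma \ref{l:lift}, $h=f^{j-i}$ lifts to a separable endomorphism $\tilde h$ of the curve of $C_i$. In the first case this curve has genus $1$. In the second case $\tilde h^{-1}(\cP_i)=\cP_i$, so $\tilde h$ is conjugate to $x^{\pm\deg h}$. In both cases every iterate of $\tilde h$ is Galois. The last assertion of Lemma \ref{l:lift} then gives $S\subseteq C_i$. But $E\subseteq S$ has degree greater than $24$. This contradiction shows that $|Q|\leq60d^n|Z|$.
\end{proof}

\subsection{Von Dyck groups}

\begin{proof}[Proof of Theorem \ref{T:tame}(3)]
Let $C$ be the fixed field of $M_\infty$. If $g(C)=0$, the claim was noted at the start of this section. Suppose that $g(C)=1$, and let $C'$ be the fixed field of the translations in $\Gal(C/k(t))$. It has genus $1$.

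By Lemma \ref{l:lift}, restriction is an isomorphism $\Gal(C/k(t))\to\Gal(C^{t_1}/k(t_1))$. The Jacobians of $C$ and $C^{t_1}$ are equivariantly isogenous, so this isomorphism matches the two groups of translations. Hence $f^*C'=C'$. The iterates of the lift of $f$ to $C'$ are Galois, so $S\subseteq C'$. Since $C\subseteq\Lambda_0\subseteq S$, we get $C=C'$.

Thus $G/M_\infty$ contains no nontrivial translation, and it embeds in the automorphism group of an elliptic curve. Each of its elements has a fixed point, so by tameness its order is prime to $p$. Such a group is cyclic.
\end{proof}

The following example proves the last assertion of Theorem \ref{T:tame}.

\begin{example}
Let $Y=\CC/\ZZ[i]$ and let $m\geq3$ be odd. Consider the groups of automorphisms
$$H'=\{\pm1\}\ \leq\ H=\langle1/m\rangle\rtimes\{\pm1\}\ \leq\ \Gamma=Y[m]\rtimes\langle i\rangle.$$
The three quotient curves have genus $0$. Choose an isomorphism $Y/\Gamma\cong Y/H'$, and let $f$ be the composition
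$$Y/H\longrightarrow Y/\Gamma\cong Y/H'\longrightarrow Y/H.$$
It has degree $d=2m^2$. Write $\CC(Y/H)=\CC(t)$. The normal core of $H'$ in $H$ is trivial, so $\CC(Y)\subseteq K_1$. The normal core of $H$ in $\Gamma$ is trivial, so $\CC(Y)\subseteq\CC(f^{-1}(t_1))\subseteq S$. By \eqref{e:S},
$$[G:M]\geq|H|=2m=\sqrt{2d}.$$
\end{example}

\end{document}
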